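\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,latexsym}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}{Remark}[section]
\newenvironment{proof}{\noindent{\bf Proof.}}{\hfill$\Box$\par\medskip}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Qbar}{\overline{\mathbb{Q}}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Jac}{\operatorname{Jac}}
\newcommand{\Norm}{\operatorname{N}}
\newcommand{\ga}{\mathfrak a}
\newcommand{\gb}{\mathfrak b}
\newcommand{\gc}{\mathfrak c}
\newcommand{\gl}{\mathfrak l}
\newcommand{\gm}{\mathfrak m}
\newcommand{\gn}{\mathfrak n}
\newcommand{\gp}{\mathfrak p}
\newcommand{\gP}{\mathfrak P}
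\newcommand{\cO}{\mathcal O}
\newcommand{\bmu}{\boldsymbol\mu}

\title{Periods of modular elliptic directions\\ with complex multiplication\\
(and the Manin constant of Gross's curves)}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gonz\'alez and Lario described the cusp forms that come from elliptic quotients of the modular abelian variety attached to a Hecke character of an imaginary quadratic field $K$. We compute the period lattice of each of these forms, at every level $N$ and on every modular curve between $X_1(N)$ and $X_0(N)$ on which the form is defined. It follows that the optimal elliptic quotients have complex multiplication by the maximal order of $K$, except in one explicit family, starting at level $192$, where the order of conductor $2$ occurs. We also settle the other two questions raised by these authors, and we prove that the canonical parametrization of Gross's curve $A(p)$ has Manin constant $\pm1$ for every $p$.
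\end{abstract}

\section{Introduction}

Let $\Qbar\subset\C$ be the field of algebraic numbers. Let $K$ be an imaginary quadratic field with ring of integers $\cO$, discriminant $D$, quadratic character $\chi$, class number $h_K$ and $w$ roots of unity. Write $I(\gm)$ for the group of fractional ideals prime to $\gm$. We fix a primitive Hecke character $\psi\colon I(\gm)\to\Qbar^*$, with $\psi(a\cO)=a$ for $a\equiv1\bmod\gm$. The series
$$f=\sum_{(\ga,\gm)=1}\psi(\ga)\,q^{\Norm(\ga)}=\sum_{n\ge1}a_nq^n,\qquad q=e^{2\pi iz},$$
where $\ga$ runs over integral ideals, is a newform of weight two and level $N=|D|\Norm(\gm)$ with complex multiplication (CM). Let $\varepsilon$ be its Nebentypus, $E$ the field generated by the values of $\psi$, $\Phi$ the set of $K$-embeddings of $E$ in $\Qbar$, and $S$ the $\Qbar$-span of the forms ${}^\sigma f$, $\sigma\in\Phi$. For every group $\Gamma$ with
$$\Gamma_1(N)\subseteq\Gamma\subseteq\Gamma_\varepsilon=\left\{\begin{pmatrix}a&b\\c&d\end{pmatrix}\in\Gamma_0(N)\colon\varepsilon(d)=1\right\},$$
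let $A^{(\Gamma)}$ be the optimal quotient (that is, with connected kernel) of $\Jac(X_\Gamma)$ whose space of differentials is $S$. It is defined over $K$ and carries an action $\iota\colon E\to\End^0_K(A^{(\Gamma)})$; see \cite[Theorem 1.1]{GL}. We put $A=A^{(\Gamma_1(N))}$.

For a cusp form $h=\sum a_n(h)q^n$ of weight two on $\Gamma$, set
$$I_h=\sum_{n\ge1}\frac{a_n(h)}{n}\,q^n,\qquad\Lambda_\Gamma(h)=\{I_h(\gamma z)-I_h(z)\colon\gamma\in\Gamma\},\qquad\Lambda_1(h)=\Lambda_{\Gamma_1(N)}(h).$$
We call $h\in S$ an {\it elliptic direction} if $\Lambda_1(h)$ is a lattice, and {\it normalized} if $a_1(h)=1$. The optimal elliptic quotients of $A^{(\Gamma)}$ are the curves $\C/\Lambda_\Gamma(h)$, with $h$ an elliptic direction.

Put $\gn=\overline\gm$. Define a Hecke character $\psi'$ on $I(\gn)$ and a character $\eta$ of $(\cO/\gn)^*$ by
$$\psi'(\ga)=\overline{\psi(\overline\ga)}=\Norm(\ga)/\psi(\overline\ga),\qquad\psi'(a\cO)=a\,\eta(a).$$
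Then $\varepsilon(d)=\chi(d)\eta(d)^{-1}$ and $\eta(-1)=-1$. Let $L/K$ be the abelian extension in which $\ga\in I(\gn)$ has trivial Artin symbol exactly when $\psi'(\ga)\in K$. Gonz\'alez and Lario \cite[Theorem 1.3]{GL} parametrized the normalized elliptic directions by certain one-cocycles $\lambda\colon I(\gn)\to L^*$, which they call modular. In our conventions the correspondence is
\begin{equation}\label{cocycle}
I_h=\sum_{(\ga,\gn)=1}\lambda(\ga)^{-1}q^{\Norm(\ga)}.
\end{equation}
The cocycle $\lambda$ is attached to a differential on a CM elliptic curve, whose period lattice is commensurable with $\Lambda_1(h)$. So their theorem determines each optimal quotient up to isogeny. They went further at level $p^2$, for primes $p>3$ with $p\equiv3\bmod4$. There they proved that the optimal quotients have CM by $\cO$, and they found the lattice of one direction up to an integer factor. For general $N$ they asked three questions \cite[end of Section 4]{GL}.
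\begin{itemize}
\item[(Q1)] Is $\iota(\psi(\ga))$ an endomorphism of $A^{(\Gamma)}$ for every $\Gamma$ and every integral $\ga\in I(\gm)$?
\item[(Q2)] Do all optimal elliptic quotients have CM by $\cO$?
\item[(Q3)] Does some optimal elliptic quotient of $A$ have a global minimal model over $L$ precisely when some modular one-cocycle is integral on integral ideals?
\end{itemize}

The closest later work concerns Manin constants. Yin \cite[Theorem 6.1]{Yin} proved that the constant is a unit for certain cubic twists over $\Q(\sqrt{-3})$. He also applied the unbounded denominators theorem of Calegari, Dimitrov and Tang \cite{CDT} to modular parametrizations. Adapting this idea, Chi, Liu and Nie \cite{CLN} proved Manin's conjecture and the conjectures of Stevens \cite{Stevens} for elliptic curves over $\Q$, which gives $\Lambda_1(f)$ when $f$ has rational coefficients. Our Proposition~\ref{criterion} is their lifting argument, carried over to number fields.

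The aim of this paper is to compute $\Lambda_\Gamma(h)$ for all $\psi$, $\Gamma$ and $h$. Valuations $v$ of $\Qbar$ over a prime $\gp$ of $K$ are normalized by $v(\gp)=1$. For a lattice $\Lambda$ with algebraic invariants $g_2,g_3$ and discriminant $\Delta(\Lambda)=g_2^3-27g_3^2$, put
$$\mu_\gp(\Lambda)=\frac1{12}\min_{v\mid\gp}v(\Delta(\Lambda)),\qquad
\kappa_\gp=\begin{cases}1/(\Norm(\gp)-1),&\text{if }\gp\mid\gn;\\0,&\text{otherwise.}\end{cases}$$
Sections 2 and 3 contain the global tools. In Section 4 we combine them with Lubin--Tate theory to prove the following.

\begin{theorem}\label{thm1}
Let $h\in S$ be a normalized elliptic direction. Then $\Lambda_1(h)$ is an $\cO$-module, and for every $\cO$-lattice $\Lambda$ commensurable with it one has
$$\Lambda_1(h)=\prod_\gp\gp^{\lfloor\mu_\gp(\Lambda)-\kappa_\gp\rfloor}\cdot\Lambda .$$
That is, $\Lambda_1(h)$ is the smallest $\cO$-lattice in its commensurability class whose discriminant is an algebraic integer divisible by $\prod_{\gp\mid\gn}\gp^{12/(\Norm(\gp)-1)}$.
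\end{theorem}

In Section 5 we pass to an arbitrary $\Gamma$, by means of a congruence between the modular parametrization and theta series of weight one. Let $\ga_1,\dots,\ga_{h_K}\in I(\gn)$ represent the ideal classes of $K$.

\begin{theorem}\label{thm2}
Let $h\in S$ be a normalized elliptic direction with one-cocycle $\lambda$, and put $s=\sum_i\lambda(\ga_i)^{-1}$. Then $\Lambda_\Gamma(h)=\Lambda_1(h)$, unless all of the following hold:
\begin{itemize}
\item[(a)] $\gn$ is a power of a prime $\gp$ whose residue characteristic $p$ divides $w$;
\item[(b)] $(d\chi(d)-1)/w$ is a $p$-adic unit for the lower right entry $d$ of some matrix in $\Gamma$;
\item[(c)] $v\bigl(s^{12}\Delta(\Lambda_1(h))\bigr)=12\kappa_\gp$, where $v$ is any fixed valuation over $\gp$.
\end{itemize}
If they hold and $\Norm(\gp)=p$, then $\Lambda_\Gamma(h)=\gp^{-1}\Lambda_1(h)$. If they hold and $\Norm(\gp)=4$, then $\Lambda_\Gamma(h)/\Lambda_1(h)$ is generated by the unique point $P\in\C/\Lambda_1(h)$ of order two with $v(s^2\wp(P)-1)>0$.
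\end{theorem}

In the last case $\Lambda_\Gamma(h)$ is not an $\cO$-module. In Section 6 we decide when this case occurs. We say that $(\psi,\Gamma)$ is {\it exceptional} if:
\begin{itemize}
\item[(E1)] $D\equiv5\bmod8$, and either $D=-3$ or $3\nmid D$;
\item[(E2)] $\gm$ is a power of $2\cO$, the order of $\eta$ is divisible by $3$, and the quadratic character in the group generated by $\eta$ has conductor $4\cO$;
\item[(E3)] $d\chi(d)\equiv3\bmod4$ for the lower right entry $d$ of some matrix in $\Gamma$.
\end{itemize}

\begin{theorem}\label{thm3}
The following statements hold.
\begin{itemize}
\item[(i)] If $(\psi,\Gamma)$ is not exceptional, then all optimal elliptic quotients of $A^{(\Gamma)}$ have CM by $\cO$, and $\iota(\cO)\subseteq\End_K(A^{(\Gamma)})$. If it is exceptional, then their endomorphism rings have conductor $1$ or $2$, and conductor $2$ occurs.
\item[(ii)] In all cases, $\iota(\psi(\ga))\in\End_K(A^{(\Gamma)})$ for every integral $\ga\in I(\gm)$.
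\item[(iii)] Every CM optimal elliptic quotient over $\Qbar$ of the new quotient of $J_1(N)$, or of $J_0(N)$, has CM by a maximal order.
\end{itemize}
\end{theorem}

Thus the answer to (Q1) is yes. The answer to (Q2) is yes for $\Gamma_1(N)$ and $\Gamma_0(N)$, but not for all intermediate groups: every $D$ as in (E1) has an exceptional pair of level $64|D|$. When $K\subseteq\Q(\{a_n\})$, Shimura's variety $A_f$ is isogenous to $A\times\overline A$ and has elliptic quotients that factor through neither factor. For those we prove only (iii).

Section 7 contains two applications. The first concerns Gross's curve $A(p)$ \cite{Gross} and the canonical optimal parametrization $\pi\colon J_0(p^2)\to A(p)$ of \cite[Theorem 1.5]{GL}. If $\omega$ is the N\'eron differential of the minimal model of discriminant $-p^3$, then $\pi^*\omega=c\,g\,dq/q$, where $g$ is an explicit normalized elliptic direction and $c\in\Z$ is a unit in $\Z[1/2p]$. The equality $c=\pm1$ is proposed in \cite[Section 6]{GL}, following \cite[Question 23.2.2]{Gross}, and is checked there for $p\le100$ and $p=163$.

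\begin{theorem}\label{thm4}
With this notation:
\begin{itemize}
\item[(i)] $c=\pm1$ for every prime $p>3$ with $p\equiv3\bmod4$;
\item[(ii)] both implications in (Q3) fail, already for $K=\Q(\sqrt{-7})$.
\end{itemize}
\end{theorem}

\section{Conjugates of an elliptic direction}

We use the model of $X_\Gamma$ over $\Q$ whose rational functions are those with rational $q$-expansion. For $x\in E$ and $h\in S$ we write $x^*h$ for $\iota(x)^*h$, so that $x^*({}^\sigma f)={}^\sigma x\,{}^\sigma f$.

On this model the Eichler--Shimura relation reads $T_\ell=\langle\ell\rangle\operatorname{Frob}+\operatorname{Ver}$. Let $\gl$ be a prime of $K$ over a split prime $\ell\nmid N$. By the Shimura--Taniyama formula, the Frobenius of $A$ modulo $\gl$ is the reduction of $\iota(x)$ for a generator $x$ of $\gl\cO_E$. Then $\ell/x$ is a root of
\begin{equation}\label{hecke}
X^2-a_\ell X+\ell\varepsilon(\ell)=(X-\psi(\gl))(X-\psi(\overline\gl)),
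\end{equation}
and therefore $x=\psi'(\gl)=\varepsilon(\ell)^{-1}\psi(\gl)$.

\begin{remark}
When $K\not\subseteq\Q(\{a_n\})$, the character $\psi$ is used in \cite{GL} in place of our $\psi'$. The two are then conjugate over $K$, so they define the same field $L$ and the same modular one-cocycles. We use $\psi'$ in all cases and prove below the formulas that we need.
\end{remark}

Consider the homomorphism from the id\`eles of $K$ to $E^*$ that has open kernel, is the identity on $K^*$, and agrees with $\psi'$ on the id\`eles with component $1$ at the primes dividing $\gn$. Let $\psi_\gp$ be its restriction to $K_\gp^*$, and put $E_\gp=E\otimes_KK_\gp$. For $a\in K_\gp^*$, we denote by $[a]$ any element of the absolute Galois group of $K_\gp$ that induces the Artin symbol of $a$; uniformizers give arithmetic Frobenius elements. By \cite[Section 7]{ST},
\begin{equation}\label{tate}
[a]\ \text{ acts on the $\gp$-adic Tate module $V_\gp(A)$ as }\ \psi_\gp(a)\,a^{-1}\in E_\gp^*.
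\end{equation}

To $h=\sum c_\sigma{}^\sigma f\in S$ we attach the $K$-linear map
$$\beta\colon E\to\Qbar,\qquad\beta(x)=a_1(x^*h)=\sum_{\sigma\in\Phi}c_\sigma{}^\sigma x.$$
Since $\psi(\overline\ga)/\Norm(\ga)=\psi'(\ga)^{-1}$, we have $I_h=\sum_{(\ga,\gn)=1}\beta(\psi'(\ga)^{-1})q^{\Norm(\ga)}$. We shall also use the classical formula \cite[Chapter 12]{Lang}
\begin{equation}\label{delta}
v(\Delta(\ga\Lambda))=v(\Delta(\Lambda))-12\,v(\ga),
\end{equation}
valid for every $\cO$-lattice $\Lambda$ with algebraic invariants. An ideal written as a left exponent stands for its Artin symbol.

\begin{lemma}\label{conj}
Let $h\in S$ be an elliptic direction. Then $\Q\Lambda_1(h)$ is a $K$-line. If $\Lambda$ is an $\cO$-lattice in it, one has:
\begin{itemize}
\item[(i)] all $c_\sigma$ are non-zero; the elliptic directions are the non-zero multiples of the forms $x^*h$ with $x\in E^*$, and $\Lambda_1(x^*h)$ is commensurable with $\Lambda$;
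\item[(ii)] $a_1(h)\ne0$, and so $\beta(x)\neq0$ for all $x\in E^*$;
\item[(iii)] if $h$ is normalized and $\lambda(\ga)=1/\beta(\psi'(\ga)^{-1})$, then $\Delta(\Lambda)\in L$, and for $v\mid\gp$ and $\ga\in I(\gp\gn)$,
$$v({}^\ga\Delta(\Lambda))=v(\Delta(\Lambda))-12\,v(\lambda(\ga)).$$
\end{itemize}
\end{lemma}

\begin{proof}
Identify the $E$-line $H_1(A,\Q)$ with $E$. As $K$ acts on $S$ by scalars, integration identifies $S\otimes\C$ with $\Hom_K(E,\C)$, and ${}^\sigma f$ with a multiple of $\sigma$. Elliptic directions correspond to maps whose image is a $K$-line. These are the multiples of the maps $y\mapsto\Tr_{E/K}(xy)=\sum{}^\sigma x\,{}^\sigma y$ with $x\in E^*$. This gives (i).

Let $C=\C/\Lambda$ and $\omega=dz$, and let $\pi\in\Hom(A,C)\otimes\Q$ satisfy $\pi^*\omega=h$. These objects are defined over a finite Galois extension $k/K$ that contains the ray class field $K_\gn$. Let $\ga\in I(\gn)$, and let $\tau\in\Gal(k/K)$ induce the Artin symbol of $\ga$ on $K_\gn$. Write ${}^\tau\Lambda$ for the period lattice of $({}^\tau C,{}^\tau\omega)$. We claim that, for some $\alpha\in\Qbar^*$,
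\begin{equation}\label{recip}
{}^\tau\Lambda=\alpha\,\ga^{-1}\Lambda,\qquad{}^\tau h=\alpha\,(\psi'(\ga)^{-1})^*h .
\end{equation}
By Chebotarev's theorem, $\tau$ is the Frobenius of a prime $\mathfrak L$ over a prime $\gl$ of degree one outside any given finite set. The Frobenius map of $C$ modulo $\mathfrak L$ lifts to an isogeny $\phi\colon C\to{}^\tau C$ with kernel $C[\gl]$; see \cite[Section 5.3]{Shimura}. The equality $\phi\circ\pi={}^\tau\pi\circ\iota(\psi'(\gl))$ holds because it holds after reduction. This gives (\ref{recip}) for $\gl$, with $\alpha$ defined by $\phi^*({}^\tau\omega)=\alpha\omega$. Now $\ga=a\gl$ with $a\equiv1\bmod\gn$, and it suffices to replace $\alpha$ by $a\alpha$.

Comparing first coefficients in (\ref{recip}), we get ${}^\tau a_1(h)=\alpha\,\beta(\psi'(\ga)^{-1})$. The values of $\psi'$ span $E$ and $\beta\ne0$, so (ii) follows. If $h$ is normalized, then $\alpha=\lambda(\ga)$. If moreover $\tau$ fixes $L$, then $\alpha=\psi'(\ga)$ generates $\ga$, and ${}^\tau\Lambda=\Lambda$. Hence $\Delta(\Lambda)\in L$. The formula in (iii) follows from (\ref{delta}) and (\ref{recip}).
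\end{proof}

The proof shows that $\lambda$ is the one-cocycle attached to $\omega$ in \cite[Section 3]{GL}, and that (\ref{cocycle}) holds.

\section{CM elliptic optimal quotients of $J_1(N)$}

Let $C=\C/\Lambda$ be a curve with CM by any order and with algebraic invariants, and let $\omega=dz$. Given a valuation $v$, choose a Weierstrass equation for $C$ over $\Qbar$ with good reduction at $v$. Its invariant differential is $u\omega$, with $v(u)=v(\Delta(\Lambda))/12$. Let $t=-x/y$, and let $\log_C$ be the logarithm of the formal group $\widehat C$ in the parameter $t$. For a cusp form $h$ with algebraic coefficients, the series
$$t_h=\log_C^{-1}(u\,I_h)\in q\,\Qbar[[q]]$$
is the expansion of $t$ along the map $z\mapsto I_h(z)\bmod\Lambda$. We say that $(h,\Lambda)$ is {\it integral at} $v$ if $v(t_h)\ge0$. Here and below, the valuation of a power series is the infimum of the valuations of its coefficients. The definition does not depend on the chosen equation.

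We use the following theorem of Calegari, Dimitrov and Tang (the main theorem of \cite{CDT}, in its version over number fields given there). Suppose that a modular form for a subgroup of finite index of $\operatorname{SL}_2(\Z)$ is holomorphic on the upper half plane, is meromorphic at the cusps, and has Fourier coefficients in the ring of integers of a number field. Then it is modular for a congruence subgroup.

Over $\Q$, the direct implication of the next result goes back to \cite{Stevens,Edixhoven}, and the converse is the argument of \cite{Yin,CLN}.

\begin{proposition}\label{criterion}
Let $h\in S_2(\Gamma_1(N))$ have algebraic coefficients, and assume that $\Lambda_1(h)$ is a CM lattice. Let $\Lambda$ be commensurable with it. Then $\Lambda_1(h)\subseteq\Lambda$ if and only if $(h,\Lambda)$ is integral at every $v$.
\end{proposition}

\begin{proof}
Take a number field $k$ over which $h$ and $(C,\omega)$ are defined and $C$ has good reduction everywhere. Let $R_v$ be the ring of integers of $k_v$.

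Assume that $\Lambda_1(h)\subseteq\Lambda$. Modular forms on $\Gamma_1(N)$ over $k$ have bounded denominators, so the resulting map $X_1(N)\to C$ gives a point of $C$ over the fraction field of $R_v[[q]]$. This ring is regular, so the point extends to an $R_v[[q]]$-point of the smooth proper model \cite[Section 8.4]{BLR}. It is the origin at $q=0$, and hence $t_h\in qR_v[[q]]$.

For the converse, let $\Gamma'$ be the group of elements of $\Gamma_1(N)$ whose period lies in $\Lambda$. It has finite index, and $X=\wp(I_h;\Lambda)$ is a modular function for $\Gamma'$. For a suitable integer $m>0$, the function $\wp(mI_h;\Lambda)$ lies in $k(X_1(N))$, so $X$ is algebraic over $\Q(j)$. Choose a non-zero $P\in\Z[j]$ such that $PX$ is integral over $\Z[j]$. Then $PX$ is holomorphic on the upper half plane. By hypothesis, it lies in the fraction field of $R_v[[q]][1/q]$. This ring is integrally closed and contains $j$, so it contains $PX$. As this holds for all $v$, the coefficients of $PX$ lie in $\cO_k$.

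By \cite{CDT}, the function $X$ is invariant under some $\Gamma(M)$ with $N\mid M$. The periods of $\Gamma(M)$ are then periods of $\wp$, so $\Gamma(M)\subseteq\Gamma'$. Moreover, $\Gamma'$ contains all parabolic elements of $\Gamma_1(N)$, since their periods vanish. By Wohlfahrt's theorem \cite{Wohlfahrt}, a congruence subgroup containing all conjugates of $\left(\begin{smallmatrix}1&N\\0&1\end{smallmatrix}\right)$ contains $\Gamma(N)$. Since $\Gamma'$ also contains $\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$, it equals $\Gamma_1(N)$.
\end{proof}

Let $\C_p$ be the completion of $\Qbar$ at $v$, with ring of integers $R$. If $l=X+\sum_{n\ge2}l_nX^n$ is the logarithm of a formal group over $R$, let $r(l)$ be the least $r\ge0$ such that
\begin{equation}\label{radius}
v(l_n)\ge-(n-1)\,r\quad\text{for all }n\ge2.
\end{equation}

\begin{lemma}\label{disc}
Let $F=\sum_{n\ge1}c_nq^n\in\C_p[[q]]$ be non-zero, and put $T=l^{-1}(F)$.
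\begin{itemize}
\item[(i)] If $v(F)\ge r(l)$, then $v(T)=v(F)$.
\item[(ii)] If $v(T)\ge0$ and $v(F)=\inf_{p\nmid n}v(c_n)$, then $v(F)\ge r(l)$.
\end{itemize}
\end{lemma}

\begin{proof}
The series $X+\cdots$ that satisfy (\ref{radius}) form a group under composition, and none of them lowers the valuation of a series of valuation at least $r$. This proves (i).

For (ii), put $r=v(T)$. The derivative $l'$ has coefficients in $R$, so $F'=l'(T)T'$ has valuation at least $r$. Hence $v(c_n)\ge r$ for $p\nmid n$, and $v(F)\ge r$. If $c\in\C_p$ and $v(c)>r$, the Newton polygon of $T-c$ shows that $c=T(q_0)$ for some $q_0$ with $v(q_0)>0$. Then $v(l(c))=v(F(q_0))\ge r$. Cauchy's inequalities for $l$ on the disc $v(c)>r$ give $v(l_n)+nr\ge r$. Therefore $v(F)\ge r\ge r(l)$.
\end{proof}

\begin{proposition}\label{maximal}
Let $h$ be a $\Qbar$-linear combination of newforms of level $N$ with CM by $K$. If $\Lambda_1(h)$ is a lattice, then it is an $\cO$-module.
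\end{proposition}

\begin{proof}
Let $B$ be the optimal quotient of $J_1(N)$ whose differentials are spanned by all such newforms. It is isogenous over $K$ to a product of varieties of the type $A$, so $K$ acts on $H_1(B,\Q)$ and integration of $h$ is $K$-linear. Put $\Lambda=\Lambda_1(h)$ and let $\alpha\in\cO$ be non-zero. Then $\Lambda_1(\alpha h)=\alpha\Lambda$ is commensurable with $\Lambda$. By Proposition~\ref{criterion}, the pair $(h,\Lambda)$ is integral everywhere, and it suffices to prove the same for $(\alpha h,\Lambda)$. Let $v\mid\gp\mid p$.

If $p$ splits, then $\alpha\in\cO_\gp=\Z_p$. So $\alpha$ defines an endomorphism of $\widehat C$, which sends $t_h$ to $t_{\alpha h}$.

If $p$ does not split and divides $N/|D|$, then $\gp$ divides the conductors of all the Hecke characters involved, and $a_n(h)=0$ whenever $p\mid n$. Lemma~\ref{disc}(ii) gives $v(uI_h)\ge r(\log_C)$. The same bound holds for $\alpha uI_h$, and Lemma~\ref{disc}(i) gives $v(t_{\alpha h})\ge0$.

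If $p$ does not split and does not divide $N/|D|$, then all these characters are unramified at $\gp$. By (\ref{tate}), the inertia group acts on $T_p(B)$ through the full group of scalars $\cO_\gp^*$, which generates $\cO_\gp$ additively. So $T_p(B)$ and its quotient $\Lambda\otimes\Z_p$ are $\cO_\gp$-modules. Hence $m\alpha\in\End(C)$ for some $m$ prime to $p$, and again $\alpha$ defines an endomorphism of $\widehat C$.
\end{proof}

If the abelian variety of a newform has an elliptic quotient with CM by $K$, then the newform has CM by $K$ \cite{Ribet}. So Proposition~\ref{maximal} proves Theorem~\ref{thm3}(iii) for $J_1(N)$.

\section{The period lattice on $X_1(N)$}

Let $h\in S$ be a normalized elliptic direction, and let $\Lambda$ be an $\cO$-lattice commensurable with $\Lambda_1(h)$. Fix $v\mid\gp$ and a uniformizer $\varpi$ of $K_\gp$, and put $Q=\Norm(\gp)$. Let $G$ be the Lubin--Tate group for $\varpi$ with logarithm
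$$\log_G(X)=\sum_{n\ge0}\varpi^{-n}X^{Q^n};$$
see \cite[Section 8]{Haz}. Note that $r(\log_G)=1/(Q-1)$. The group $\widehat C$ is a formal $\cO_\gp$-module of height one, so there is an isomorphism $\xi\colon\widehat C\to G$ over $R$ \cite{Lubin}. Put $\Omega=\xi'(0)\,u$. Then
$$\xi^*(d\log_G)=\Omega\,\omega,\qquad v(\Omega)=\tfrac1{12}v(\Delta(\Lambda)),\qquad T:=\xi(t_h)=\log_G^{-1}(\Omega I_h),$$
and $v(T)=v(t_h)$. Let $b\colon E_\gp\to\C_p$ be the $K_\gp$-linear extension of $\Omega\beta$. By Lemma~\ref{conj}(iii),
\begin{equation}\label{val}
v\bigl(b(\psi'(\ga)^{-1})\bigr)=\tfrac1{12}v({}^\ga\Delta(\Lambda))\ge\mu_\gp(\Lambda)\qquad\text{for all }\ga\in I(\gp\gn),
\end{equation}
with equality for some $\ga$.

\begin{lemma}\label{local}
For $a\in K_\gp^*$ and $x\in E_\gp$, one has ${}^{[a]}b(x)=b\bigl(\varpi^{v(a)}\psi_\gp(a)^{-1}x\bigr)$.
\end{lemma}

\begin{proof}
The variety $A$ has good reduction over $R$, and its formal group $\widehat A$ has rational Tate module $V_\gp(A)$. By uniqueness of the good model, the absolute Galois group of $K_\gp$ acts on $\Hom_R(\widehat A,G)\otimes\Q$. This space embeds equivariantly in the space of maps between the rational Tate modules. It contains the $K_\gp$-linear element $\rho=\xi\circ\pi$, where $\pi^*\omega=h$.

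Now $[a]$ acts on the Tate module of $G$ as $\varpi^{v(a)}a^{-1}$. Together with (\ref{tate}), this gives ${}^{[a]}\rho=\rho\circ\iota(\varpi^{v(a)}\psi_\gp(a)^{-1})$. Pulling back $d\log_G$, we obtain
$${}^{[a]}(\Omega h)=\bigl(\varpi^{v(a)}\psi_\gp(a)^{-1}\bigr)^*(\Omega h).$$
Apply $x^*$, which is defined over $K_\gp$, and take first coefficients.
\end{proof}

\begin{proposition}\label{threshold}
The pair $(h,\Lambda)$ is integral at all $v\mid\gp$ if and only if $\mu_\gp(\Lambda)\ge\kappa_\gp$. If so, then $v(t_h)\ge\kappa_\gp$ for all $v\mid\gp$.
\end{proposition}

\begin{proof}
Put $F=\Omega I_h=\sum_{(\ga,\gn)=1}b(\psi'(\ga)^{-1})q^{\Norm(\ga)}$.

{\it Case $\gp\mid\gn$.} By (\ref{val}), $v(F)\ge\mu_\gp(\Lambda)$ for every $v\mid\gp$. If $\mu_\gp(\Lambda)\ge\kappa_\gp$, Lemma~\ref{disc}(i) gives $v(T)\ge\kappa_\gp$. Conversely, assume integrality and choose $v$ with $v(\Omega)=\mu_\gp(\Lambda)$. Then $v(F)$ is attained at the first coefficient, and Lemma~\ref{disc}(ii) gives $\mu_\gp(\Lambda)\ge\kappa_\gp$.

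{\it Case $\gp\nmid\gn$.} Since $T=\Omega q+\cdots$, the condition is necessary. For sufficiency we argue in the manner of Honda \cite{Honda}. By Lemma~\ref{local}, the values of $b$ are fixed by inertia, so they lie in the completion of the maximal unramified extension of $K_\gp$. The Frobenius $\phi$ of this field satisfies ${}^\phi b(x)=\varpi\,b(\psi'(\gp)^{-1}x)$. Hence
$$F(q)-\varpi^{-1}\,{}^\phi F(q^Q)=\sum_{(\ga,\gp\gn)=1}b(\psi'(\ga)^{-1})\,q^{\Norm(\ga)} .$$
If $\mu_\gp(\Lambda)\ge0$, the right side has integral coefficients by (\ref{val}). Under this condition, the functional equation lemma \cite[Section 2.2]{Haz} states that $\log_G^{-1}(F)$ has integral coefficients.
\end{proof}

Let $\gb$ be a fractional ideal. By (\ref{delta}) and Propositions \ref{criterion} and \ref{threshold}, we have $\Lambda_1(h)\subseteq\gb\Lambda$ if and only if $\operatorname{ord}_\gp(\gb)\le\mu_\gp(\Lambda)-\kappa_\gp$ for all $\gp$. By Proposition~\ref{maximal}, $\Lambda_1(h)$ is itself of the form $\gb\Lambda$. This proves Theorem~\ref{thm1}.

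\section{The period lattice on $X_\Gamma$}

Let $v\mid\gp\mid p$ with $p\mid N$, and put $\kappa=1/(Q-1)$. We write $\equiv$ for congruence modulo elements of positive valuation. Let $\mathcal M$ be the direct sum over all weights of the spaces of modular forms on $\Gamma_1(N)$ with algebraic coefficients. Adding $q$-expansions embeds $\mathcal M$ in $\Qbar[[q]]$, so $v$ defines a valuation on $\mathcal M$ and on its fraction field. For $d$ prime to $N$, let $\delta_d$ be the automorphism of $\mathcal M$ that acts as $d^m\langle d\rangle$ in weight $m$.

We need the following theorem of Katz: {\it $\delta_d$ preserves $v$}. Indeed, $\delta_d$ is induced by an automorphism of the ring of generalized $p$-adic modular functions, and divisibility in that ring is detected by the $q$-expansion \cite[Chapter V]{Katz}.

Let $h\in S_2(\Gamma)$ be as in Proposition~\ref{maximal}. From now on $\Lambda=\Lambda_1(h)$, and $\varphi\colon X_1(N)\to C=\C/\Lambda$ is the map given by $I_h$. If $d$ is the lower right entry of a matrix in $\Gamma$, then
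$$\varphi\circ\langle d\rangle=\varphi+P_d$$
for a torsion point $P_d$, and these points form the group $\Lambda_\Gamma(h)/\Lambda$. For curves over $\Q$ they are also studied in \cite{CLN}.

\begin{lemma}\label{Pd}
Assume that $v(t_h)\ge\kappa$. Then $P_d\in C[\gp]$ and $v\bigl(t(P_d)-\delta_dt_h+t_h\bigr)>\kappa$.
\end{lemma}

\begin{proof}
View $\varphi$ as a point of $C$ over the completion of the fraction field of $\mathcal M$. The expansion $1/x=t^2+\cdots$ has integral coefficients, so $v(x\circ\varphi)<0$. Thus $\varphi$ lies in the formal group, with parameter $t_h$. By Katz's theorem, $\varphi\circ\langle d\rangle$ also lies in it, with parameter $\delta_dt_h$ of valuation at least $\kappa$. So their difference $P_d$ lies in the formal group, and the group law gives the stated inequality. In particular $v(t(P_d))\ge\kappa$. A torsion point of $\widehat C\simeq G$ of exact order $\gp^n$, $n\geq1$, has a parameter of valuation $\kappa/Q^{n-1}$. Hence $P_d\in C[\gp]$.
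\end{proof}

We can now finish the proof of Theorem~\ref{thm3}(iii). If $\varepsilon=1$, then $\eta$ and $\chi$ agree on the integers prime to $N$, so $D$ divides $\Norm(\gm)$. Let $h\in S_2(\Gamma_0(N))$ be as in Proposition~\ref{maximal}, and take $p\mid D$. Then $a_n(h)=0$ for $p\mid n$. Proposition~\ref{criterion} and Lemma~\ref{disc}, applied to $\log_G$, give $v(t_h)\ge\kappa$. Since $C[\gp]$ has order $p$, Lemma~\ref{Pd} shows that $\Lambda_{\Gamma_0(N)}(h)$ is $\Lambda$ or $\gp^{-1}\Lambda$. Both are $\cO$-modules.

\medskip

We return to a normalized elliptic direction $h\in S$. By Proposition~\ref{threshold} and Lemma~\ref{Pd}, the points $P_d$ are killed by every prime dividing $\gn$. Moreover $\gn\ne\cO$, because $\eta(-1)=-1$. So all $P_d$ vanish unless $\gn$ is a power of a prime $\gp$, and we assume this from now on. Choose $\theta$ with $\theta^{Q-1}=-\varpi$, and put $b_0=b/\theta$. By (\ref{val}) and Proposition~\ref{threshold}, $b_0(\psi'(\ga)^{-1})$ lies in $R$ for all $\ga\in I(\gp)$. Let $y(\ga)$ be its residue.

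\begin{lemma}\label{class}
Let $a\in K^*$, and write $a\cO=\gp^n\gb$ with $\gb\in I(\gp)$. There is $\epsilon\equiv1$ such that
\begin{equation}\label{move}
{}^{[a]}b_0(x)=\epsilon\,b_0(\psi'(\gb)x)\qquad\text{for all }x\in E_\gp.
\end{equation}
The function $y$ factors through the class group of $K$, and $y(\gc)^Q=y(\gp\gc)$ for every class $\gc$.
\end{lemma}

\begin{proof}
Since $\gp$ is the only prime dividing $\gn$, we have $\psi_\gp(a)=a/\psi'(\gb)$. The number $\theta$ is a root of the Lubin--Tate polynomial $\varpi X+X^Q$, so ${}^{[a]}\theta/\theta\equiv\varpi^n/a$. Now (\ref{move}) follows from Lemma~\ref{local}. On the residue field, $[a]$ is the $Q^n$-th power map. Hence $y(\ga)^{Q^n}=y(\ga\gb^{-1})$, and it remains to take $n=0$ and $n=1$.
\end{proof}

\begin{proposition}\label{theta}
The series $Y=T/\theta$ has coefficients in $R$, and its reduction is $\sum y(\ga)q^{\Norm(\ga)}$, where $\ga$ runs over all non-zero integral ideals.
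\end{proposition}

\begin{proof}
We know that $v(T)\ge\kappa=v(\theta)$. In $\theta^{-1}\log_G(\theta Y)$, the coefficient of $Y^{Q^n}$ has valuation $(Q^n-1)/(Q-1)-n$, which is positive for $n\ge2$. So the equality $\log_G(T)=\Omega I_h$ reduces to
$$Y-Y^Q\equiv\sum_{(\ga,\gp)=1}y(\ga)\,q^{\Norm(\ga)} .$$
Over the residue field, this equation has a unique power series solution without constant term. By Lemma~\ref{class}, the stated series is such a solution.
\end{proof}

For every ideal class $\gc$, the theta series $\Theta_\gc=1/w+\sum_{\ga\in\gc}q^{\Norm(\ga)}$ has weight one, level $|D|$ and character $\chi$. Choose algebraic lifts $y_\gc$ of the residues $y(\gc)$, and an algebraic number $c_0$ with $c_0\theta/\xi'(0)\equiv1$. Proposition~\ref{theta} says that
$$c_0\,t_h\equiv Z:=\sum_\gc y_\gc\Bigl(\Theta_\gc-\frac1w\Bigr)\in\mathcal M .$$
Apply $\delta_d-1$. By Katz's theorem and Lemma~\ref{Pd},
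\begin{equation}\label{key}
c_0\,t(P_d)\equiv(d\chi(d)-1)\Bigl(Z+\frac1w\sum_\gc y_\gc\Bigr).
\end{equation}
Observe that the residue of $c_0t(P)$ defines an injective homomorphism on $C[\gp]$.

Suppose that $p\nmid w$. The non-constant terms in (\ref{key}) show that either $d\chi(d)\equiv1$ or $Z\equiv0$. If $Z\equiv0$, then $v(t_h)>\kappa$, and $P_d=0$ by Lemma~\ref{Pd}. If $d\chi(d)\equiv1$, then $P_d=0$ by (\ref{key}).

Suppose that $p\mid w$. Then $(d\chi(d)-1)/w$ is $p$-integral, and the constant terms in (\ref{key}) give
$$c_0\,t(P_d)\equiv\frac{d\chi(d)-1}{w}\cdot\frac{\Omega s}{\theta}.$$
Condition (c) says that $\Omega s/\theta\in R$ is a unit. So the points $P_d$ form a subgroup of order $p$ of $C[\gp]$ if (b) and (c) hold, and they all vanish otherwise.

It remains to identify the generator $P$ of this subgroup when $Q=4$. It satisfies $t(P)/(us)\equiv1$. As $P'$ runs over the points of order two, the residue of $t(P)/t(P')$ runs over $\mathbb F_4^*$, and $(us)^2x(P')\equiv(t(P)/t(P'))^2$. These three residues have sum zero. The function $\wp-u^2x$ is constant and the three values $\wp(P')$ have sum zero. It follows that $s^2\wp(P')\equiv(t(P)/t(P'))^2$, which is congruent to $1$ only for $P'=P$. This proves Theorem~\ref{thm2}.

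\section{Endomorphisms of the optimal quotients}

By Theorem~\ref{thm2}, the lattice $\Lambda_\Gamma(h)$ fails to be an $\cO$-module exactly when $\gp=2\cO$ is prime, $\gn$ is a power of $\gp$, and (b) and (c) hold. Its ring of multipliers is then $\Z+2\cO$. In this situation (b) is the same as (E3). The next result deals with (c).

\begin{proposition}\label{exceptional}
Assume that $D\equiv5\bmod8$ and that $\gn$ is a power of $\gp=2\cO$. Some normalized elliptic direction satisfies (c) if and only if (E1) and (E2) hold.
\end{proposition}

\begin{proof}
Fix one normalized elliptic direction $h$, and keep the notation of Section 5 with $\varpi=2$.

\medskip
{\it Step 1: a local reformulation.} For $x\in E_\gp$, put $z_i(x)=b_0(\psi'(\ga_i)^{-1}x)$. By (\ref{move}), the valuation of $z_i(x)$ depends only on the class of $\ga_i$, and so does its residue when it is integral. The normalized elliptic directions are the forms $h_x=x^*h/\beta(x)$ with $x\in E^*$. The map $b_0$ attached to the pair $(h_x,\Lambda/\beta(x))$ is $x'\mapsto b_0(xx')$. By (\ref{val}) and Theorem~\ref{thm1}, condition (c) for $h_x$ reads
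$$v\Bigl(\sum_iz_i(x)\Bigr)=\bigl\lfloor\min_iv(z_i(x))\bigr\rfloor .$$
We may multiply $x$ by a power of $2$, and $E$ is dense in $E_\gp$. So some direction satisfies (c) if and only if there is $x\in E_\gp$ such that
\begin{equation}\label{star}
z_i(x)\in R\ \text{ for all }i,\qquad\sum_iz_i(x)\in R^*.
\end{equation}

Write $\cO_\gp^*=\langle\zeta\rangle\times U$, where $\zeta$ has order $3$ and $U=1+2\cO_\gp$. For $a\in\cO_\gp^*$, let $a_0$ be its component in $\langle\zeta\rangle$, and put $\nu(a)=a_0\eta(a)\in E_\gp^*$. We have $\psi_\gp(2)=2$ and $\psi_\gp(a)=\eta(a)^{-1}$. Also ${}^{[2]}\theta=\theta$ and ${}^{[a]}\theta=a_0^{-1}\theta$. So Lemma~\ref{local} gives
$${}^{[2]}b_0(x)=b_0(x),\qquad{}^{[a]}b_0(x)=b_0(\nu(a)x).$$
Consider the idempotent $e=(1+\nu(\zeta)+\nu(\zeta)^2)/3$. Each $z_i(ex)$ is the average of three conjugates of $z_i(x)$ under inertia. Hence, if $x$ satisfies (\ref{star}), so does $ex$, and we may restrict to $x\in eE_\gp$.

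Let $2^n$ be the order of $\eta|_U$; here $n\ge1$ because $-1\in U$. Let $M/K_\gp$ be the totally ramified cyclic extension of degree $2^n$ with norm group $2^{\Z}\langle\zeta\rangle\ker(\eta|_U)$. Let $M_1$ be its subfield of index two, and write $M=M_1(\sqrt m)$. The formulas above show that
$$b_0(eE_\gp)\subseteq W:=M_1\sqrt m .$$

\medskip
{\it Step 2: (E2) holds if and only if $e\ne0$ and $W$ contains a unit.} If $\eta(\zeta)=1$, then $e=0$. Suppose that $\eta(\zeta)\ne1$. For $D=-3$ we have $\eta(\zeta)=\zeta^{-1}$, and for $D\ne-3$ some element of $\Phi$ sends $\eta(\zeta)$ to $\zeta^{-1}$. In both cases $e\ne0$. Thus $e\neq0$ if and only if $3$ divides the order of $\eta$.

Next, $W$ contains a unit if and only if $m$ has even order in $M_1$. This order has the parity of the discriminant exponent of $M/M_1$, hence of that of $M/K_\gp$, by the tower formula. In the conductor-discriminant formula for $M/K_\gp$, the non-real characters come in pairs with equal conductors. So the parity is that of the conductor exponent of the quadratic power of $\eta$. This exponent is $2$ or $3$, and the claim follows.

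In particular, (E2) is necessary for (\ref{star}). We assume it from now on.

\medskip
{\it Step 3: (E1) is necessary.} Suppose that $3\mid D$ and $D\ne-3$. The prime $\gl$ over $3$ has order two in the class group. The element $a=1+2\zeta\in U$ has square $-3$, and $\psi'(\gl)^2=-3\eta(-3)$. So in the field $E$ we have $\psi'(\gl)=\pm(1+2\eta(\zeta)^{-1})\eta(a)$, whence $e\psi'(\gl)=\pm a\,e\,\nu(a)$. For $x\in eE_\gp$ this gives $b_0(\psi'(\gl)x)=\pm a\,{}^{[a]}b_0(x)$. Therefore, if the $z_i(x)$ are integral, they are congruent in pairs, and their sum is not a unit.

\medskip
{\it Step 4: if (E1) holds, then $[E:E_0]=h_K$, where $E_0=K(\operatorname{im}\eta)$.} Degrees of this kind are studied by Rohrlich \cite{Rohrlich}; we give a direct argument. The case $D=-3$ is trivial, so let $D$ be prime to $6$. Then $w=2$. Put $K'=K(\bmu_3,\bmu_{2^\infty})\supseteq E_0$, where $\bmu$ denotes roots of unity.

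First, if $z=\psi'(\ga)$ lies in $K(\bmu_\infty)$, then $\ga^2$ is principal. Indeed, a power of $z$ lies in $K$, so $\tau\mapsto{}^\tau z/z$ defines a class in $H^1(\Gal(K(\bmu_\infty)/K),\bmu_\infty)$. By Sah's lemma this group is killed by $w$. Hence $z^2\in K^*\bmu_\infty$, and $\ga^2$ is principal.

Second, if $\psi'(\ga)\in K'$, then $\ga$ is principal. By the first point and genus theory, $\ga$ is equivalent to an ideal $\gb$ with $\gb^2=r\cO$, for a positive divisor $r$ of $D$. From $\psi'(\gb)^2=r\eta(r)$ we get $\sqrt r\in K'$. As $D$ is prime to $6$, this forces $r=1$ or $r=|D|$, and $\gb$ is principal.

Let $\mathcal G=E_0^*\,\psi'(I(\gp))$. The second point shows that $[\mathcal G:E_0^*]=h_K$, and that $1+\sqrt{-1}$ lies in $E_0$ if it lies in $\mathcal G$. The first shows that every root of unity of odd order in $\mathcal G$ lies in $E_0$. Under these last two conditions, Kneser's theorem \cite{Kneser} states that $[E_0(\mathcal G):E_0]=[\mathcal G:E_0^*]$.

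\medskip
{\it Step 5: (E1) and (E2) are sufficient.} Consider the $K_\gp$-linear map
$$eE_\gp\longrightarrow W^{h_K},\qquad x\mapsto(z_i(x))_i .$$
If $x$ is in its kernel, then $b(xE_\gp)=0$ by (\ref{move}). Since all $c_\sigma$ are non-zero, this gives $x=0$. By Step 4, $eE_\gp$ is free of rank $h_K$ over $e(E_0\otimes_KK_\gp)$. The latter is a non-zero algebra over the field $K_\gp(\bmu_{2^n})$, which has degree $2^{n-1}=\dim W$. So the map is bijective. If $z\in W$ is a unit, the preimage of $(z,0,\dots,0)$ satisfies (\ref{star}).
\end{proof}

This proves the assertions on elliptic quotients in Theorem~\ref{thm3}(i). The remaining parts of that theorem are contained in the next statement.

\begin{proposition}
Put $\cO'=\Z+2\cO$ if $(\psi,\Gamma)$ is exceptional, and $\cO'=\cO$ otherwise. Then $\End_K(A^{(\Gamma)})$ contains $\iota(\cO')$, and it contains $\iota(\psi(\ga))$ for every integral $\ga\in I(\gm)$.
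\end{proposition}

\begin{proof}
Let $H=H_1(A^{(\Gamma)},\Z)$ and $\alpha\in\cO'$. Every non-zero linear form $H\otimes\Q\to\Q$ can be written as $\Tr_{K/\Q}\circ\phi$, with $\phi\colon H\otimes\Q\to K$ linear over $K$. As in the proof of Lemma~\ref{conj}, $\phi$ is proportional to integration of an elliptic direction. So $\phi(\alpha H)=\alpha\phi(H)\subseteq\phi(H)$. Thus every linear form that is integral on $H$ is integral on $\alpha H$, which means that $\alpha H\subseteq H$.

Now let $\gl\nmid\gm$ be a prime over $\ell$. The elements $a_\ell$ and $\varepsilon(\ell)$ act on $H$ as Hecke and diamond operators. If $\ell\mid N$, then $\psi(\gl)=a_\ell$. If $\ell$ is inert, then $\psi(\gl)=-\ell\varepsilon(\ell)$. So let $\ell\nmid N$ be split. For $p\ne\ell$, the element $\psi(\gl)=\varepsilon(\ell)\psi'(\gl)$ preserves $H\otimes\Z_p$, because $\psi'(\gl)$ acts as a Frobenius element.

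For $p=\ell$, the idempotents of $\cO'\otimes\Z_\ell=\cO\otimes\Z_\ell$ decompose $H\otimes\Z_\ell$ as $H_\gl\oplus H_{\overline\gl}$. The element $a_\ell=\psi(\gl)+\psi(\overline\gl)$ is a unit at all primes over $\ell$. By Hensel's lemma, the polynomial (\ref{hecke}) has a root $\rho\in\ell\,\Z_\ell[a_\ell,\varepsilon(\ell)]\subset E\otimes\Q_\ell$. Then $\psi(\gl)$ acts as $\rho$ on $H_\gl$ and as $a_\ell-\rho$ on $H_{\overline\gl}$, so it preserves both.
\end{proof}

\section{Gross's curves and global minimal models}

We first prove Theorem~\ref{thm4}(i). Here $K=\Q(\sqrt{-p})$ and $\gn=\gp=\sqrt{-p}\,\cO$. The period lattice $\Lambda$ of $(A(p),\omega)$ is an $\cO$-lattice with $\Delta(\Lambda)=-p^3$, and $\Lambda_{\Gamma_0(p^2)}(g)=c^{-1}\Lambda$ by \cite[Theorem 1.5]{GL}. We have
$$0\le\mu_\gp(\Lambda)-\kappa_\gp=\frac12-\frac1{p-1}<1,$$
and both terms vanish at every other prime. So $\Lambda_1(g)=\Lambda$ by Theorem~\ref{thm1}. Since $p\nmid w$, Theorem~\ref{thm2} gives $\Lambda_{\Gamma_0(p^2)}(g)=\Lambda$. Therefore $c=\pm1$.

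\medskip

For part (ii), recall from \cite{GL} that $[A]$ is the class of one-cocycles $\lambda\colon I(\gn)\to L^*$ that agree with $\psi'$ on the ideals with trivial Artin symbol in $L$. Such a cocycle is modular when
\begin{equation}\label{trace}
\sum_{\sigma\in\Phi}\ \sum_{\ga\in\Gal(L/K)}\frac{{}^{\ga^{-1}}\lambda(\ga)}{{}^\sigma\psi'(\ga)}=[L:K].
\end{equation}
Let $K=\Q(\sqrt{-7})$, and let $\psi_0$ be the $K$-valued Hecke character of $A(7)$. We take $\psi'=\psi_0\nu$, where $\nu$ is a faithful character of the Galois group of a cyclic extension $F/K$. Then $L$ is the field cut out by $\nu^2$, and $A$ is isogenous over $L$ to a power of the twist $C$ of $A(7)$ by $F/L$. By Proposition~\ref{maximal}, and since $h_K=1$, every optimal elliptic quotient of $A$ is isomorphic to $C$ over $L$.

\begin{proposition}
With this notation, the following hold.
\begin{itemize}
\item[(i)] Let $F$ be the compositum of $K$ and the cyclic cubic field of conductor $31$. Then $C$ has a global minimal model over $L$, but no modular one-cocycle is integral on integral ideals.
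\item[(ii)] Let $F=K(\sqrt\alpha)$, where $\alpha=5\epsilon\sqrt{65}$ and $\epsilon=8+\sqrt{65}$. Then some modular one-cocycle is integral on integral ideals, but $C$ has no global minimal model over $L$.
\end{itemize}
\end{proposition}

\begin{proof}
(i) Here $L=F$ and $C=A(7)$. The equation of discriminant $-7^3$ remains minimal over $L$, since this number has order $6$ at the primes over $7$. The elements of $[A]$ are the cocycles $\lambda(\ga)=\psi_0(\ga)\,u/{}^\ga u$ with $u\in L^*$. For them, the left side of (\ref{trace}) equals $3-\Tr_{L/K}(u)/u$. Suppose that $\lambda$ is integral on integral ideals. Taking $\ga$ prime to $2$, we see that all the quotients $u/{}^\tau u$, for $\tau\in\Gal(L/K)$, are integral at $2$. Having norm $1$, they are units at $2$. As $2$ splits completely in $L$, they are congruent to $1$ modulo any prime over $2$. Hence $\Tr_{L/K}(u)\ne0$, and $\lambda$ is not modular.

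(ii) The norm of $\alpha$ to $K$ is $25\cdot65$, so $F/K$ is cyclic of degree $4$ and $L=K(\sqrt{65})$. Write $5\cO_L=\gP_5^2$ and $13\cO_L=\gP_{13}^2$. Since $\epsilon$ is a unit, the ideal $\alpha\cO_L=\gP_5^3\gP_{13}$ is Galois invariant. So the cocycle $\lambda(\ga)=\psi_0(\ga)\sqrt\alpha/{}^\ga\!\sqrt\alpha$, which belongs to $[A]$, is integral on integral ideals. It satisfies (\ref{trace}), because the two terms attached to the non-trivial element of $\Gal(L/K)$ cancel.

The curve $C$ has an equation of discriminant $-7^3\alpha^6$. As $\alpha\equiv1\bmod4$, it has good reduction outside $5\cdot7\cdot13$. At the remaining primes its minimal discriminant has order less than $12$, so the minimal discriminant ideal is $7^3\alpha^6\gP_5^{-12}$. By \cite[VIII.8]{Silverman}, there is a global minimal model only if $\gP_5$ is principal. The units of $L$ have rank one and $\epsilon$ has norm $-1$ to $K$, so $\pm1$ and $\pm\epsilon$ represent the units modulo squares. If $\gP_5$ were principal, one of $\pm5$, $\pm5\epsilon$ would be a square in $L$. But $\sqrt{\pm5}\notin L$, and the norm $-25$ of $\pm5\epsilon$ is not a square in $K$.
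\end{proof}

This completes the proof of Theorem~\ref{thm4}. We end with the exceptional pairs announced in the Introduction.

\medskip

Example: let $D$ satisfy (E1), and take $\gm=8\cO$. The group $(1+2\cO_\gp)/(1+8\cO_\gp)$, with $\gp=2\cO$, has exponent $4$, and its squares are $1$ and $5$. Choose a character $\eta$ of $(\cO/8\cO)^*$ with $\eta(-1)=\eta(5)=-1$ that is non-trivial on the element $\zeta$ of order $3$; if $D=-3$, require $\eta(\zeta)=\zeta^{-1}$. Then $\eta$ comes from a Hecke character of conductor $8\cO$. It has order $12$, and $\eta^6$ has conductor $4\cO$, so (E2) holds. An integer $d$ with $d\equiv3\bmod8$ and $d\equiv1\bmod D$ satisfies $\varepsilon(d)=1$ and $d\chi(d)\equiv3\bmod4$. Hence $(\psi,\Gamma_\varepsilon)$ is exceptional, of level $64|D|$. For $D=-3$ we obtain $N=192$ and $\varepsilon=\left(\frac{24}{\cdot}\right)$, and $A^{(\Gamma_\varepsilon)}$ is an abelian surface with an optimal elliptic quotient that has CM by $\Z[\sqrt{-3}]$, so $j=54000$. No smaller level is exceptional: $\gm=4\cO$ forces $\varepsilon=\chi\cdot\left(\frac{-4}{\cdot}\right)$, and then (E3) fails.

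\begin{thebibliography}{99}

\bibitem{BLR} S. Bosch, W. L\"utkebohmert and M. Raynaud, {\it N\'eron models}, Springer, 1990.

\bibitem{CDT} F. Calegari, V. Dimitrov and Y. Tang, The unbounded denominators conjecture, {\it J. Amer. Math. Soc.} 38 (2025); arXiv:2109.09040.

\bibitem{CLN} Z. Chi, S. Liu and P. Nie, On the Manin constant, arXiv:2610.25672.

\bibitem{Edixhoven} B. Edixhoven, On the Manin constants of modular elliptic curves, in {\it Arithmetic algebraic geometry (Texel, 1989)}, Progr. Math. 89, Birkh\"auser, 1991, 25--39.

\bibitem{GL} J. Gonz\'alez and J.-C. Lario, Modular elliptic directions with complex multiplication (with an application to Gross's elliptic curves), {\it Comment. Math. Helv.} 86 (2011), 317--351; arXiv:0810.4224.

\bibitem{Gross} B. H. Gross, {\it Arithmetic on elliptic curves with complex multiplication}, Lecture Notes in Math. 776, Springer, 1980.

\bibitem{Haz} M. Hazewinkel, {\it Formal groups and applications}, Academic Press, 1978.

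\bibitem{Honda} T. Honda, On the theory of commutative formal groups, {\it J. Math. Soc. Japan} 22 (1970), 213--246.

\bibitem{Katz} N. M. Katz, $p$-adic interpolation of real analytic Eisenstein series, {\it Ann. of Math.} 104 (1976), 459--571.

\bibitem{Kneser} M. Kneser, Lineare Abh\"angigkeit von Wurzeln, {\it Acta Arith.} 26 (1975), 307--308.

\bibitem{Lang} S. Lang, {\it Elliptic functions}, second edition, Springer, 1987.

\bibitem{Lubin} J. Lubin, One-parameter formal Lie groups over $\mathfrak p$-adic integer rings, {\it Ann. of Math.} 80 (1964), 464--484.

\bibitem{Ribet} K. A. Ribet, Galois representations attached to eigenforms with Nebentypus, in {\it Modular functions of one variable V}, Lecture Notes in Math. 601, Springer, 1977, 17--51.

\bibitem{Rohrlich} D. E. Rohrlich, Galois conjugacy of unramified twists of Hecke characters, {\it Duke Math. J.} 47 (1980), 695--703.

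\bibitem{ST} J.-P. Serre and J. Tate, Good reduction of abelian varieties, {\it Ann. of Math.} 88 (1968), 492--517.

\bibitem{Shimura} G. Shimura, {\it Introduction to the arithmetic theory of automorphic functions}, Princeton University Press, 1971.

\bibitem{Silverman} J. H. Silverman, {\it The arithmetic of elliptic curves}, Springer, 1986.

\bibitem{Stevens} G. Stevens, Stickelberger elements and modular parametrizations of elliptic curves, {\it Invent. Math.} 98 (1989), 75--106.

\bibitem{Wohlfahrt} K. Wohlfahrt, An extension of F. Klein's level concept, {\it Illinois J. Math.} 8 (1964), 529--535.

\bibitem{Yin} H. Yin, A proof of the $4,7$ cases of Sylvester's conjecture on cube sums, arXiv:2605.25917.

\end{thebibliography}

\end{document}
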